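# The fixed-parameter approximability of threshold treewidth is logarithmic in the load

Claude

*Autonomous unpublished manuscript*

**Abstract.** The load-$c$ treewidth of a graph with light and heavy vertices is the least width of a tree decomposition with at most $c$ heavy vertices per bag. Ganian, Schidler, Sorge and Szeider gave a fixed-parameter $(c+1)$-approximation. We improve the ratio to $1+\log_2(c+1)$, still in linear fixed-parameter time and without relaxing the load. We also show that, under the Exponential Time Hypothesis (ETH), no fixed-parameter algorithm achieves ratio $\log_2c-11\log_2\log_2c$. Under ETH the optimal ratio is therefore $(1+o(1))\log_2 c$.

## 1. Introduction

A *loaded graph* is a graph whose vertices are labelled *light* or *heavy*. The *load* of a tree decomposition is the largest number of heavy vertices in a bag. Let $\mathrm{tw}_c(G)$ be the least width of a tree decomposition of $G$ of load at most $c$, or $\infty$ if there is none.

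Ganian, Schidler, Sorge and Szeider [1] introduced this parameter for constraint satisfaction. The *threshold-$d$ load-$c$ treewidth* of a CSP instance is $\mathrm{tw}_c$ of its primal graph, where a variable is heavy if its domain has more than $d$ elements.

### Previous results

The following are Theorems 2 and 3 of [1].

* **(A)** In time $(ck)^{O((ck)^3)}n$ one can either determine that $\mathrm{tw}_c(G)>k$ or find a decomposition of load at most $c$ and width at most $(c+1)k$.
* **(B)** A CSP instance $\mathcal I$ of threshold-$d$ load-$c$ treewidth $k$ can be solved in time $d^{ck+k+1}|\mathcal I|^{c+2}+(ck)^{O((ck)^3)}|\mathcal I|$.

I know of no later improvement and no earlier lower bound on the fixed-parameter approximation ratio. The exact algorithms for treewidth [2, 3, 4] and their extension to other width functions [6] optimize a single numerical bag cost. They do not handle two simultaneous budgets.

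### New results

Define
$$\rho(c)=\min_{j\in\mathbb Z_{\ge0}}\Bigl(j+\frac{c+1}{2^j}\Bigr).$$
Taking $j=\lfloor\log_2(c+1)\rfloor$ and using $\eta\le1+\log_2\eta$ for $\eta\in[1,2]$ gives $\rho(c)\le 1+\log_2(c+1)$.

**Theorem 1.** There are a computable function $F$ and an algorithm that, given an $n$-vertex loaded graph $G$ and integers $c\ge0$, $k\ge1$, runs in time $F(c,k)\cdot n$ and either correctly reports that $\mathrm{tw}_c(G)>k$ or outputs a tree decomposition of load at most $c$ and width at most
$$\rho(c)\,k\le(1+\log_2(c+1))\,k.$$

This ratio is strictly better than that of (A) for every $c\ge2$.

An *FPT $a(c)$-approximation* is an algorithm that runs in time $F(c,k)\,n^{O(1)}$ for some computable $F$ and, whenever $\mathrm{tw}_c(G)\le k$, outputs a decomposition of load at most $c$ and width at most $a(c)k$.

**Theorem 2.**

1. Unless $\mathrm{FPT}=\mathrm W[2]$, there is no FPT approximation with constant ratio. In particular, there is no exact FPT algorithm.
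2. Unless ETH fails, there is no FPT $a(c)$-approximation with $a(c)\le\log_2c-11\log_2\log_2c$ for all large $c$.

A short separate argument removes the approximation loss from (B) altogether.

**Theorem 3.** For $c,k\ge1$ and $d\ge2$, a CSP instance $\mathcal I$ of threshold-$d$ load-$c$ treewidth $k$ can be solved in time $O(d^{k+1}|\mathcal I|^{c+2})+(ck)^{O((ck)^3)}|\mathcal I|$, with no decomposition given.

The function $F$ in Theorem 1 comes from Courcelle's theorem and is much larger than the one in (A). Theorem 2 concerns algorithms whose exponent of $n$ is independent of $c$, as in (A) and Theorem 1.

### Method and credit

We show that a near-optimal decomposition exists that alternates only boundedly often between the two sides of any small cut. Such a decomposition can be found by Courcelle's theorem. This plan follows Bojańczyk and Pilipczuk [4], and the layers of Section 4 are inspired by their paper [5].

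To remove alternation, we *park* one part of a bag at a cheapest position while the other part advances, as in the typical sequences of Bodlaender and Kloks [3]. With two budgets there may be no position that is cheapest for both. We therefore minimize $\text{load}+\theta\cdot\text{size}$, and multiply $\theta$ by at least $1+s/k$ whenever $s$ vertices are parked. This rising price, reminiscent of online knapsack algorithms, preserves the load bound and limits the total parked size to $O(k\log c)$.

## 2. Notation

Let $h(X)$ be the number of heavy vertices in $X$. In a tree decomposition $(D,\beta)$, the *trace* of a vertex is the subtree of nodes whose bags contain it. For a node set $P$, write $\beta(P)$ for the union of its bags. We use the Helly property: pairwise intersecting subtrees of a tree have a common node. In particular, every clique lies in a bag.

Suppose $D$ is rooted. The *top node* of a vertex is the highest node of its trace. For a node $t$:

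* $\gamma(t)$ is the union of the bags of the descendants of $t$, including $t$;
* $\sigma(t)$, the *adhesion* of the edge above $t$, is the intersection of $\beta(t)$ with its parent's bag, and is empty at the root;
* $\alpha(t)=\gamma(t)\setminus\sigma(t)$.

A *cut* of $G$ is a partition of $V(G)$ into a set $Z$, a set of red vertices and a set of blue vertices, with no red–blue edge. Its *order* is $|Z|$. A connected vertex set that avoids $Z$ is monochromatic.

A node set $Q$ *resolves* the cut if no component of $D-Q$ contains both the whole trace of a red vertex and the whole trace of a blue vertex. Any superset of $Q$ then also resolves it. A decomposition is *$f$-tame* if, for all $z$, every cut of order at most $z$ is resolved by at most $f(z)$ nodes.

## 3. The algorithm for tame decompositions

We use the constructive form of Courcelle's theorem [7]. Given a structure of bounded treewidth and a monadic second-order (MSO) formula with free set variables, one can find a satisfying assignment, or report that none exists, in linear time. The constant depends computably on the formula and the treewidth.

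**Lemma 4.** There is an algorithm that, given a loaded graph $G$ and integers $c,k,b,q$, either fails or outputs a decomposition of load at most $c$ with bags of size at most $b$. It runs in time $F'(c,k,b,q)\cdot n$ with $F'$ computable. It does not fail if $\mathrm{tw}(G)\le k$ and $G$ has such a decomposition in which every cut of order at most $k+1$ is resolved by at most $q$ nodes.

*Proof.* Compute a tree decomposition $T$ of width at most $k$ by [2], and fail if there is none. We may assume that $T$ is rooted, has $O(n)$ nodes with at most two children each, and has for every vertex $v$ a private leaf whose bag contains $v$. Number the vertices by the left-to-right order of their leaves. For a node $x$ of $T$, the set $V_x$ of vertices whose leaves are descendants of $x$ is an interval of this numbering.

For a linear order $\prec$ on $V(G)$, let $B(v)$ consist of $v$ and all $u\succ v$ joined to $v$ by a path whose internal vertices precede $v$. These are the standard elimination bags [8]. They are the bags of a tree decomposition, which can be computed from $\prec$ in linear time when their size is bounded. Call $\prec$ *valid* if $|B(v)|\le b$ and $h(B(v))\le c$ for all $v$. Put $q'=q+k+2$ and $N=(2b+4)q'+1$.

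*Claim. Under the hypothesis of the lemma, there is a valid order in which every $V_x$ is a union of at most $N$ intervals.*

Root the promised decomposition $(D,\beta)$. Define a list $\Lambda(t)$ of $\alpha(t)$ recursively. Concatenate the nonempty lists of the children of $t$, sorted by their least-numbered vertex, and append the vertices with top node $t$. Let $\prec$ be the list of the root.

In the graph obtained by making all bags cliques, the later neighbours of $v$ lie in the bag of the top node of $v$. So $\prec$ is a perfect elimination order of that graph, and $B(v)$ lies in that bag. Thus $\prec$ is valid.

Fix $x$ and let $Z$ be its bag in $T$. Colouring $V_x\setminus Z$ red and the other vertices outside $Z$ blue gives a cut. Resolve it by a set $Q$ of at most $q'$ nodes that includes the root and the top nodes of the vertices of $Z$.

Call a child of a node of $Q$ *busy* if its subtree meets $Q$. Mapping each busy child to a highest node of $Q$ in its subtree is injective, so there are at most $q'$ busy children. Split the order at both ends of $\Lambda(t)$ for every $t$ that is busy or in $Q$, and on both sides of every vertex of $\beta(Q)$. This gives at most $N$ pieces. It suffices to show that $V_x$ meets each piece in an interval.

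Consider a piece that is not a single vertex of $\beta(Q)$. Let $t$ be the lowest node of $Q$ whose list contains it.

* If the piece lies in the list of a busy child of $t$, then all its traces lie in one component of $D-Q$. So it is monochromatic.
* Otherwise it lies within the lists of non-busy children of $t$. Each of these lists avoids $Z$ and is monochromatic. The red ones are consecutive, by the sorting.

This proves the claim.

To find such an order, give every node of $T$ a family of $N$ lists, possibly empty. The private leaf of $v$ has the single nonempty list $(v)$, and other leaves have none. A *label* at an internal node says how to form its lists by concatenating its children's lists, using each exactly once. At the root, everything goes into one list.

There are boundedly many labels, and every labelling defines an order computable in linear time. The order in the claim arises from a labelling: take the lists of $x$ to be the maximal intervals of $V_x$.

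Consider the structure consisting of $G$, $T$, and an edge from each vertex to its private leaf. It has treewidth at most $k+2$. Given a labelling, "$v$ is in list $i$ of $x$" is MSO-definable, by quantifying over the list indices along the path from the leaf of $v$ to $x$. Moreover, $u\prec v$ holds exactly when some concatenation puts a list containing $u$ before a different list containing $v$. Hence validity is MSO-definable, and Courcelle's theorem finds a labelling with a valid order if one exists. ∎

## 4. Cutting a decomposition into zones

### 4.1 A normal form

The next lemma is essentially a standard property of minimal triangulations (cf. [9]).

**Lemma 5.** Given a tree decomposition of a nonempty connected graph $G$, there is a rooted one whose bags are nonempty subsets of the original bags and in which every non-root node $t$ satisfies:

* **(N1)** $\alpha(t)$ is nonempty and connected, and $N(\alpha(t))=\sigma(t)\neq\emptyset$;
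* **(N2)** $G-\alpha(t)$ is connected.

*Proof.* Let $G^+$ be an inclusion-minimal chordal supergraph of $G$ all of whose edges lie in original bags. Its cliques lie in original bags. We need two facts about a clique $S$ of $G^+$.

(a) *Every component $C$ of $G-S$ has the same neighbourhood in $G$ and in $G^+$.* The chordal graphs $G^+[N_G[C]]$ and $G^+-C$ intersect in a clique, so their union is chordal. It contains $G$, so by minimality it equals $G^+$.

(b) *If $C$ is connected and $N(C)=S$, then some vertex of $C$ is adjacent in $G^+$ to all of $S$.* Represent $G^+$ as an intersection graph of subtrees of a tree, and take a node common to the subtrees of $S$. The nearest node to it in the union of the subtrees of $C$ also lies in every subtree of $S$.

Take a maximal clique of $G^+$ as the root bag, with $\alpha=V(G)$. Recursively, give a node $t$ one child for each component $C$ of $G[\alpha(t)\setminus\beta(t)]$. Here $S=N(C)\subseteq\beta(t)$. As the child's bag take a maximal clique containing $S$ and a vertex of $C$. It exists by (b) and lies in $S\cup C$ by (a). This builds a tree decomposition in which the child has $\alpha=C$ and $\sigma=S$, which gives (N1).

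The clique $S$ is not maximal, so there is $x\in\beta(t)\setminus S$. By (a), the component $C'\ne C$ of $G-S$ containing $x$ has $N_G(C')=S$. So $C'\cup S$ is connected. Every other component of $G-S$ has a neighbour in $S$, so $G-C$ is connected. ∎

For the rest of this section, fix such a decomposition $(D,\beta)$ with bags of size at most $k+1$.

### 4.2 Layers and regions

We partition $D$ into subtrees called *layers*, working downwards. The root alone is a layer.

Let $r$ be an unassigned node whose parent is assigned, and fix $u\in\sigma(r)$. For a descendant $t$ of $r$, let $U(t)$ be the component of $G[\gamma(r)\setminus\alpha(t)]$ containing $u$. Let $W(t)$ be the union of the other components. Each of these components meets $\sigma(r)$, by (N2). Each also meets $\sigma(t)$, because $\gamma(r)$ is connected.

The *type* of $t$ is the pair
$$\bigl(\sigma(t)\cap\sigma(r),\; W(t)\cap\sigma(r)\bigr).$$
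Both sets can only shrink as $t$ moves down. The layer with *root* $r$ consists of the descendants of $r$ whose type is not $(\emptyset,\emptyset)$. Consequently, if $r'$ is the root of a layer directly below that of $r$, then
$$\sigma(r)\cap\gamma(r')=\emptyset\quad\text{and}\quad\gamma(r)\setminus\alpha(r')\text{ is connected}.\tag{1}$$

A *region* is a maximal connected part of a layer on which the type is constant. The root of $D$ is a region by itself. A downward path meets at most $2(k+1)$ regions of any one layer.

Call a region *split* if the second set of its type is nonempty. In any other region, all bags share a vertex. For $t$ in a split region, $\sigma(t)$ is partitioned into the nonempty sets
$$L(t)=\sigma(t)\cap U(t),\qquad R(t)=\sigma(t)\cap W(t).$$
If $w$ is a child of $t$ in the same region, then
$$U(t)\subseteq U(w),\qquad W(t)\subseteq W(w).\tag{2}$$
The second inclusion holds because each component of $W(t)$ meets $W(t)\cap\sigma(r)=W(w)\cap\sigma(r)$.

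**Lemma 6.** Let $t$ lie in a split region and have $d\ge1$ children in that region. These children can be ordered $w_1,\dots,w_d$, and $\beta(t)$ can be partitioned into nonempty *corners* $K_0(t),\dots,K_d(t)$, so that:

1. $L(t)\subseteq K_0$ and $R(t)\subseteq K_d$, and for all $i$, $L(w_i)\subseteq K_{i-1}$ and $R(w_i)\subseteq K_i$;
2. every edge of $G[\beta(t)]$ lies in one corner, and so does $\sigma(w)$ for every child $w$ outside the region;
3. $K_0\subseteq U(w_1)$ and $K_d\subseteq W(w_d)$.

*Proof.* Let $w\ne w'$ be children in the region. The set $\gamma(w')$ is connected and avoids $\alpha(w)$, so it lies in $W(w)$ or in $U(w)$.

If $\gamma(w')\subseteq W(w)$, then $U(w)\cup\gamma(w)$ is connected, avoids $\alpha(w')$ and contains $u$. So it lies in $U(w')$.

If $\gamma(w')\subseteq U(w)$, then $W(w)\cup\gamma(w)$ is connected, avoids $\alpha(w')$ and meets $W(w')\cap\sigma(r)$. So $\gamma(w)\subseteq W(w')$, which is the first case with the roles exchanged.

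Hence the sets $U(w)$ are strictly nested. In increasing order they satisfy
$$U(w_i)\cup\gamma(w_i)\subseteq U(w_j),\qquad\gamma(w_j)\subseteq W(w_i)\qquad(i<j).$$
Let $K_i$ be the set of vertices of $\beta(t)$ that lie in exactly $i$ of $W(w_1),\dots,W(w_d)$. Items 1 and 3 follow from these inclusions and (2). Item 1 shows that the corners are nonempty.

For item 2, an edge of $G[\beta(t)]$, or the set $\gamma(w)$ for a child $w$ outside the region, is connected and avoids every $\alpha(w_i)$. So for each $i$ it lies entirely in $U(w_i)$ or entirely in $W(w_i)$. ∎

### 4.3 Gluing preserves tameness

A *zoning* partitions each layer into subtrees called *zones*. Its *depth* is the largest number of zones of one layer that a downward path meets. The *torso* $G_P$ of a zone $P$ is $G[\beta(P)]$ with the adhesion of every tree edge leaving $P$ made into a clique. The pair $(P,\beta)$ is a tree decomposition of $G_P$.

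**Lemma 7.** Suppose a zoning has depth at most $g$, and every torso $G_P$ has an $f$-tame decomposition $D_P$ with bags of size at most $b$. Then $G$ has an $f'$-tame decomposition using the same bags, where $f'$ is computable from $f,g,k,b$.

*Proof.* For each clique $A$ of $G_P$, fix a node $a_P(A)$ of $D_P$ whose bag contains $A$. For each edge of $D$ between zones $P$ and $P'$, with adhesion $A$, join $a_P(A)$ to $a_{P'}(A)$. This gives a tree decomposition $D^*$ of $G$. Consider a cut with $|Z|\le z$.

*Step 1: marking boundedly many zones.* Let $S$ be the smallest subtree of $D$ containing the root and the top nodes of the vertices of $Z$. Call these nodes, and the nodes with at least two children in $S$, *key nodes*. There are at most $2z+1$ key nodes. The rest of $S$ consists of at most $2z$ downward paths.

Suppose one of these paths contains the layer roots $r_1,\dots,r_p$, in this order, with $p\ge3$. Its *corridor* consists of the descendants of $r_2$ that are not descendants of $r_p$. The corridor is a union of zones, and its bags lie in $\gamma(r_2)\setminus\alpha(r_p)$.

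This vertex set is monochromatic. It is connected, being the union of the sets $\gamma(r_i)\setminus\alpha(r_{i+1})$ for $2\le i<p$, which are connected by (1) and overlap consecutively. It avoids $Z$, because $Z\cap\gamma(r_1)\subseteq\sigma(r_1)\cup\alpha(r_p)$ and $\sigma(r_1)\cap\gamma(r_2)=\emptyset$.

Mark every zone containing a node of $S$ outside the corridors. Outside its corridor, each of the paths meets at most three layers. So at most $m=2z+1+6zg$ zones are marked.

After deleting the marked zones, every component of $D$ is a corridor or a *pendant subtree*, meaning the full subtree at a node $t\notin S$. For a pendant subtree, $\alpha(t)$ is connected and avoids $Z$, so it is monochromatic. By (N1), the vertices of $\sigma(t)\setminus Z$ have the same colour.

Call an edge of $S$ *special* if it leaves a marked zone. Each special edge is the edge above a marked zone or above a corridor, so there are at most $m+2z$ of them. Every other edge leaving a marked zone leads to a pendant subtree.

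*Step 2: resolving the cut.* For a marked zone $P$, let $Z_P$ consist of $Z\cap\beta(P)$ and the adhesions of the special edges leaving $P$. Keep the colours of the other vertices of $\beta(P)$. By the observation on pendant subtrees, this is a cut of $G_P$. Its order is at most $z'=z+(m+2z)(k+1)$.

Resolve this cut in $D_P$ by a set $Q_P$ of at most $f(z')$ nodes. Let $Y_P$ be the union of $Z_P$ and the bags of $Q_P$. Let $Q$ consist, for all marked $P$, of $Q_P$ and the nodes $a_P(A)$ for all cliques $A\subseteq Y_P$. Then
$$|Q|\le m\bigl(f(z')+2^{z'+bf(z')}\bigr)=:f'(z).$$

Every end of a special edge that lies in a marked zone has become a node of $Q$. So each component of $D^*-Q$ is one of the following:

* a rebuilt corridor;
* a rebuilt pendant subtree;
* a component $K$ of $D_P-Q$, with $P$ marked, together with the rebuilt pendant subtrees attached to $K$.

In the first two cases, the vertices whose traces lie in the component have a single colour, by Step 1.

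In the third case, let $v$ be a coloured vertex whose trace lies in the component. We find a vertex $v'\notin Y_P$ of the same colour in a bag of $K$.

* If $v\in\beta(P)$, take $v'=v$. It is not in $Y_P$, since otherwise $a_P(\{v\})\in Q$.
* Otherwise $v\in\alpha(t)$ for a pendant subtree attached to $K$. Since $a_P(\sigma(t))\notin Q$, we can take $v'\in\sigma(t)\setminus Y_P$.

The trace of $v'$ in $D_P$ avoids $Q_P$, so it lies in the component of $D_P-Q_P$ containing $K$. By the choice of $Q_P$, all these vertices $v'$ have the same colour. Thus $Q$ resolves the cut. ∎

## 5. Proof of Theorem 1

Fix $c\ge0$ and $k\ge1$, and define the increasing function
$$\varphi(y)=\min_{j\in\mathbb Z_{\ge0}}\,\bigl(jk+y/2^j\bigr).$$

**Lemma 8.** If $0\le s\le k$ and $0\le y'\le\min\{y-s,\ yk/(k+s)\}$, then $s+\varphi(y')\le\varphi(y)$.

*Proof.* We compare $s+\varphi(y')$ with each term of the minimum defining $\varphi(y)$. For $j=0$ we have $s+\varphi(y')\le s+y'\le y$. For $j\ge1$, average the terms $j-1$ and $j$ of $\varphi(y')$ with weights $s/k$ and $1-s/k$:
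$$\varphi(y')\le jk-s+(1+s/k)\,y'/2^j\le jk-s+y/2^j.\qquad∎$$

A *budget* is a pair $(C,\theta)$ with $C\in\{0,\dots,c\}$ and real $\theta\ge1/k$. Given a budget, put
$$\omega(X)=h(X)+\theta|X|,\qquad\Gamma=C+1+1/k,\qquad y=\Gamma/\theta.$$
Call $X$ *feasible* if $h(X)\le C$ and $\omega(X)\le\Gamma$. Subsets of feasible sets are feasible. For every budget, $\varphi(y)\le y\le(c+1)k+1$.

**Proposition 9.** For each $\ell\in\{0,\dots,k+1\}$ there is a function $f_\ell$, computable from $\ell,c,k$, such that the following holds for every budget. If a loaded graph has a decomposition with feasible bags of size at most $\ell$, then it has an $f_\ell$-tame decomposition of load at most $C$ with bags of size at most $\varphi(y)$.

*Proof.* We use induction on $\ell$. For $\ell=0$ the graph is empty. Let $\ell\ge1$ and fix a budget. The induction hypothesis is used only through the following claim.

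**Parking claim.** *Let $M$ be feasible with $1\le|M|\le k$. Suppose $G'$ has a decomposition whose bags $X$ satisfy $|X|\le\ell-1$ and $\omega(X)+\omega(M)\le\Gamma$. Then $G'$ has an $f_{\ell-1}$-tame decomposition of load at most $C-h(M)$ with bags of size at most $\varphi(y)-|M|$.*

Put $s=|M|$. If $G'$ is empty, the claim holds because $s\le\min\{k,y\}\le\varphi(y)$. Otherwise $\mu=\min\{k,y-s\}$ bounds the size of every bag, and so $\mu\ge1$. Consider the budget
$$C'=C-h(M),\qquad\theta'=\theta(1+s/\mu),$$
for which $\Gamma'=\Gamma-h(M)$. Every bag $X$ satisfies
$$h(X)+\theta'|X|\le\omega(X)+\theta s\le\Gamma'.$$
If $X\neq\emptyset$, then also $h(X)+h(M)\le\Gamma-2\theta<C+1$, so $h(X)\le C'$. Thus all bags are feasible for the new budget. Moreover,
$$y'=\frac{\Gamma'}{\theta'}\le\frac{y\mu}{\mu+s}\le\min\Bigl\{y-s,\ \frac{yk}{k+s}\Bigr\}.$$
The induction hypothesis and Lemma 8 now prove the claim.

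To *park $M$ on $G'$* means to take this decomposition and add $M$ to every bag. The result has load at most $C$ and bags of size at most $\varphi(y)$.

**Reduction to zones.** It suffices to treat connected graphs. Indeed, join $f$-tame decompositions of the components to a new node with an empty bag. A cut of order $z$ has $Z$ meeting at most $z$ components, so it is resolved by $1+zf(z)$ nodes.

So let $G$ be connected. Apply Lemma 5, which preserves feasibility, and form the layers and regions. We divide each region into zones of three kinds, and give each torso a $(2f_{\ell-1}+2)$-tame decomposition with the required load and bag size.

A region that is not split is one *apex zone*. In a split region, a *branch node* is a node with at least two children in the region. The smallest subtree containing all branch nodes, if there are any, is the *core zone*. The rest of the region consists of downward paths, which we will divide into apex zones and *strips*.

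**Apex zones.** These are zones whose bags share a vertex $v$. Any single node qualifies. Park $\{v\}$ on $G_P-v$, using the bags $\beta(t)\setminus\{v\}$.

To resolve a cut of $G_P$, resolve its restriction to $G_P-v$ and add one arbitrary node. That node meets the trace of the parked vertex.

**The core zone.** Let $P$ be the core and $t_0$ its highest node. Every core node has a child in the region, so Lemma 6 applies to it.

The *ports* are $\sigma(t_0)$ and the sets $\sigma(w)$, where $w$ is a node of the region outside $P$ whose parent is in $P$. By minimality of the core, the core node incident with a port is a branch node.

Define lists of sets recursively. For $t\in P$, let
$$\Pi(t)=K_0(t),\ \Pi(w_1),\ K_1(t),\ \dots,\ \Pi(w_d),\ K_d(t).$$
For $w\notin P$, let $\Pi(w)$ have the single entry $\sigma(w)$. Arrange $\sigma(t_0),\Pi(t_0)$ in a cycle. It has three properties.

* Every edge of $G_P$ lies in an entry, by Lemma 6(2).
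* The entries containing a given vertex $v$ are consecutive. Indeed, each core node in the trace of $v$ has exactly one corner containing $v$. By Lemma 6(1), these corners are adjacent in the cycle when their nodes are adjacent, and each port containing $v$ is adjacent to one of them.
* Every entry $E$ lies in some bag $\beta(t)$ with $t\in P$ and is disjoint from some corner $K$ of $t$. For corners this holds since $d\ge1$. A port lies within two of the at least three corners of a branch node.

Let $M$ be a corner of minimum $\omega$ in the cycle. Delete that entry, and remove the vertices of $M$ from the other entries. By the first two properties, this gives a path decomposition of $G_P-M$. By the third, every entry satisfies $|E|\le\ell-1$ and
$$\omega(E)+\omega(M)\le\omega(E)+\omega(K)\le\Gamma.$$
Park $M$ on $G_P-M$. Tameness follows as for apex zones.

**Dividing the paths.** Consider one of the remaining downward paths. If its last node has no child in the region, make that node an apex zone. We are left with a path $t_1,\dots,t_m$ in which each $t_i$ has exactly one child $t_{i+1}$ in the region. Write $L_i=L(t_i)$ and $R_i=R(t_i)$ for $1\le i\le m+1$.

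An index interval $[p,q]$ stands for the nodes $t_p,\dots,t_{q-1}$. Call it a *strip* if $p<q$ and, over $i\in[p,q]$, the value $\omega(L_i)$ is minimized at one endpoint and $\omega(R_i)$ at the other.

We claim that an interval on which $\omega(L_i)$ takes at most $\nu$ values can be divided into at most $2^{\nu+2}-4$ strips and single nodes. Let $p$ and $q$ be the first and last indices at which either sequence attains its minimum.

If $p<q$ and $[p,q]$ is not a strip, then $p$ and $q$ minimize the same sequence. Dividing at a minimizer of the other sequence gives two strips. Make $[p-1,p]$ and $[q,q+1]$ single nodes, where they exist. On each of the at most two remaining intervals, $\omega(L_i)$ takes at most $\nu-1$ values. The claim follows by induction on $\nu$.

The value $\omega(L_i)$ is determined by $|L_i|$ and $h(L_i)$, so we may take $\nu=(k+1)^2$.

**Strips.** Let $P$ be the strip $[p,q]$. Assume that $L_p$ and $R_q$ are the minimizers; the other case is symmetric. Write
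$$X_i=K_0(t_i)\supseteq L_i\cup L_{i+1},\qquad Y_i=K_1(t_i)\supseteq R_i\cup R_{i+1},$$
and let $X$ and $Y$ be the respective unions over $p\le i<q$.

By (2) and Lemma 6(3), $X$ and $Y$ are disjoint. By Lemma 6(2), every edge of $G_P$ between them lies in $L_p\cup R_p$ or in $L_q\cup R_q$.

The sets $Y_i$ form a path decomposition of $G_P[Y]$, with $|Y_i|\le\ell-1$ and
$$\omega(Y_i)+\omega(L_p)\le\omega(Y_i)+\omega(L_i)\le\omega(\beta(t_i))\le\Gamma.$$
Park $L_p$ on $G_P[Y]$. In the same way, park $R_q$ on $G_P[X]$.

The sets $L_p,L_q,R_p,R_q$ are cliques of $G_P$. So the first decomposition covers $L_p\cup R_p$, the second covers $L_q\cup R_q$, and each has a bag containing $L_p\cup R_q$. Their vertex sets intersect exactly in $L_p\cup R_q$. Joining these two bags therefore gives a decomposition of $G_P$.

To resolve a cut, resolve its restrictions to $G_P[X]$ and $G_P[Y]$, and add the two joined nodes.

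**Conclusion.** Within a split region, a downward path meets at most the core and two of the remaining paths. So the depth of the zoning is bounded by a computable function of $k$. Lemma 7, with $b=(c+1)k+1$, completes the induction. None of the tameness bounds depends on the budget. ∎

*Proof of Theorem 1.* Suppose $\mathrm{tw}_c(G)\le k$. The bags of a witnessing decomposition are feasible for the budget $(c,1/k)$. For this budget, $y=(c+1)k+1$ and $\varphi(y)\le\rho(c)k+1$.

Run the algorithm of Lemma 4 with $b=\lfloor\rho(c)k\rfloor+1$ and $q=f_{k+1}(k+1)$. By Proposition 9 it does not fail. So if it fails on some input, we may correctly report $\mathrm{tw}_c(G)>k$. ∎

## 6. Proof of Theorem 2

In *Binary Shuffle Product* we are given binary words $x,x_1,\dots,x_K$ and must decide whether $x$ is an interleaving of $x_1,\dots,x_K$. We may assume that $n=|x|=\sum_a|x_a|\ge1$, and that $x$ has as many ones as all the $x_a$ together.

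Van Bevern et al. [10] reduce Dominating Set with solution size $\kappa$, in polynomial time, to this problem with $K=\kappa+2$. So the problem is W[2]-hard with parameter $K$. Under ETH, Dominating Set has no $g(\kappa)n^{o(\kappa)}$ algorithm for computable $g$ [11]. Hence Binary Shuffle Product has no $g(K)n^{o(K)}$ algorithm.

**Lemma 10.** Given an instance and an integer $j\ge2$, one can construct a loaded graph $G$ and integers $c,k$ in time $g(j,K)\,n^{O(j)}$, with $g$ computable, such that:

* $c$ and $k$ depend only on $j$ and $K$, and $2^j\le c=O(j^4K^32^j)$;
* for a yes-instance, $\mathrm{tw}_c(G)\le k$;
* for a no-instance, $\mathrm{tw}_c(G)>(j-1)k$.

We nest $j$ levels of copies of the instance. For a no-instance, each level forces one more large light set to stay in the bags throughout some inner copy. Repeating a gadget until one copy is undisturbed is a standard device, also used in [10].

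### 6.1 Construction

Put
$$M=jK+1,\quad H=(2M+1)2^j,\quad A=(2M+3)jH,$$
$$c=(2M+1)A,\quad s=jc,\quad k=c+s-1.$$
For each *level* $\ell=1,\dots,j$, put $\delta_\ell=2^{\ell-1}$ and $H_\ell=(j+1-\ell)H$.

The graph consists of $M$ disjoint *tracks*. A track is a sequence of disjoint vertex sets called *blocks*, and any three consecutive blocks form a clique. A block with *surplus* $e$ has $A+e$ heavy vertices. We use the following blocks.

| Block | Surplus | Light vertices |
|---|---|---|
| plain block or marker | $0$ | $0$ |
| barrier of level $\ell$ | $+\delta_\ell$ | $0$ |
| dip of level $\ell$ | $-\delta_\ell$ | $s$ |
| bump of level $\ell$ for letter $\xi\in\{0,1\}$ | $+\xi H_\ell$ | $0$ |
| valley of level $\ell$ for letter $\xi\in\{0,1\}$ | $-\xi H_\ell$ | $0$ |

**Main track.** Let $E_{j+1}$ consist of an opening marker and a closing marker. For $\ell=j,\dots,1$, let
$$E_\ell=\text{(opening marker)}\ \ E_{\ell+1}^{2n+1}\,B_1\,E_{\ell+1}^{2n+1}\,B_2\cdots B_n\,E_{\ell+1}^{2n+1}\ \ \text{(closing marker)}.$$
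Here $B_i$ is a level-$\ell$ barrier followed by a level-$\ell$ valley for the $i$-th letter of $x$. The main track is $E_1$.

Each occurrence of $E_\ell$ is a *copy of level $\ell$*. Its *children* are the copies of level $\ell+1$ inside it. They form $n+1$ *groups* of $2n+1$.

**Side tracks.** There is a side track $(\ell,a)$ for each $\ell\le j$ and $a\le K$. For each level-$\ell$ copy $X$ in order, it contains:

1. an opening marker;
2. for each letter of $x_a$ in order, a level-$\ell$ dip followed by a level-$\ell$ bump for that letter;
3. a closing marker.

These blocks *belong to $X$*. Thus $X$ has exactly $n$ dips.

**Padding and further edges.** On every track, insert three plain blocks at both ends and between any two consecutive blocks listed above, except between a dip and its bump. Join each side marker completely to the corresponding main marker of its copy. Make the first two blocks of all tracks one clique, and likewise the last two blocks.

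There are at most $2(6n^2)^j$ copies, so the bounds on the running time and on $c$ hold.

### 6.2 Yes-instances

We build a path decomposition. Keep a *window* of two consecutive blocks on each track, starting with the first two. A step on a track adds its next block, records the current $2M+1$ blocks as a bag, and drops the oldest block of that track.

Process a copy of level $\ell$ recursively, as follows. Advance the main track and, if $\ell\le j$, the $K$ side tracks of level $\ell$, until their windows contain the opening markers. Then move past these markers. Next process the children and the pairs $B_i$ in order. Finally treat the closing markers like the opening ones. Between these operations, all windows contain only plain blocks.

Suppose the interleaving assigns position $i$ of $x$ to a letter of $x_a$. Process $B_i$ in four moves:

1. Advance track $(\ell,a)$ until its window ends with the dip of that letter.
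2. Advance the main track past the barrier until its window ends with the valley.
3. Advance track $(\ell,a)$ past the dip and the bump.
4. Advance the main track past the valley.

After processing $E_1$, advance all tracks to their ends.

Every edge is covered. The dip offsets the barrier and the valley offsets the bump, so every bag has total surplus at most $0$, and hence at most $c$ heavy vertices. Every bag contains at most one dip. So the width is at most $c+s-1=k$.

### 6.3 No-instances

Take any tree decomposition of load at most $c$. A node *holds* a block if its bag contains the whole block. The nodes holding a given block form a subtree.

We show that some node holds $j$ dips. The width is then at least $js=j^2c>(j-1)k$, as required.

Each block has at least $A-jH$ heavy vertices, and $(2M+2)(A-jH)>c$. Therefore:

**(F1)** A node holds at most $2M+1$ blocks. If it holds exactly $2M+1$, their total surplus is at most $0$.

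Let $Q_1,\dots,Q_m$ be a track.

**(F2)** Suppose $t'$ holds $Q_p,Q_{p+1}$ and $t''$ holds $Q_q,Q_{q+1}$, where $p\le q$. Then every node $t$ on the path from $t'$ to $t''$ holds two consecutive blocks among $Q_p,\dots,Q_{q+1}$.

Suppose not. Then the blocks in this range not held by $t$ have index gaps at most two, and they include a block of each end pair. The union of their subtrees is connected, contains $t'$ and $t''$, and avoids $t$. This is impossible.

Let the *spine* be a path from a node holding the first two blocks of all tracks to a node holding the last two blocks of all tracks. By (F1) and (F2), a spine node holds two consecutive blocks of every track, and at most three blocks of any track.

**(F3)** For $1<p<m$, some spine node $\tau(Q_p)$ holds $Q_{p-1},Q_p,Q_{p+1}$. It holds exactly two blocks of every other track, and they are consecutive.

To see this, take a node holding the triple, and let $t$ be the nearest spine node. By (F2), $t$ holds a consecutive pair among $Q_1,\dots,Q_p$ and a consecutive pair among $Q_p,\dots,Q_m$. It holds at most three blocks of this track, so both pairs contain $Q_p$. The second statement follows from (F1).

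Let $I(Q)$ be the nonempty interval of spine nodes holding $Q$. The subtrees of the blocks before $Q_{p-1}$, if there are any, have a connected union that contains the start of the spine and avoids $\tau(Q_p)$. So their intervals precede $\tau(Q_p)$. Symmetrically, the intervals of the blocks after $Q_{p+1}$ follow it. Hence:

**(F4)** Two blocks of a track with at least three blocks between them have disjoint intervals, which appear in track order.

For a copy $X$, let $J(X)$ be the smallest spine interval containing the intervals of its two main markers. By (F4), these intervals are nested or disjoint exactly as the copies are.

The intervals of two joined markers intersect, by the Helly property applied to their subtrees and the spine. Together with (F4) on the side tracks, this gives:

**(F5)** Every dip $Q$ of $X$ has $I(Q)\subseteq J(X)$.

Say that a dip $Q$ *covers* a copy $X$ if $I(Q)\supseteq J(X)$.

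**Claim.** For each $\ell=1,\dots,j+1$ there is a level-$\ell$ copy $X$ such that:

* (a) every dip of level less than $\ell$ whose interval meets $J(X)$ covers $X$;
* (b) for every $i<\ell$, at least $i$ dips of level at most $i$ cover $X$.

The case $\ell=j+1$ gives a node holding $j$ dips.

*Proof of the claim.* The case $\ell=1$ is trivial. Suppose $X$ works for some $\ell\le j$.

Call a child $Y$ of $X$ *quiet* if $J(Y)$ contains no endpoint of the interval of a dip of $X$. There are at most $2n$ such endpoints, so every group contains a quiet child. By (F5), level-$\ell$ dips of other copies miss $J(X)$. So every quiet child satisfies (a), and it inherits (b) for $i<\ell$.

We are therefore done if at least $\ell$ dips of level less than $\ell$ cover $X$, or if a dip of $X$ covers a quiet child. Suppose that neither happens. We derive an interleaving, which is a contradiction.

Exactly $\ell-1$ dips of level less than $\ell$ cover $X$. Sort them by level. By (b), the $i$-th has level at most $i$. Their total surplus is therefore at least
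$$-(\delta_1+\dots+\delta_{\ell-1})=-(\delta_\ell-1).\tag{3}$$

Choose quiet children $Y_0,\dots,Y_n$, one from each group in order. No dip of $X$ has an interval meeting any $J(Y_i)$. Let $S_i$ be the part of the spine strictly between $J(Y_{i-1})$ and $J(Y_i)$.

*Each $S_i$ contains the interval of a dip of $X$.* Let $Q$ be the $i$-th barrier of $X$. By (F4), $\tau(Q)$ lies in $S_i$, and outside $J(Y)$ for every copy $Y$ of level greater than $\ell$. By (F5), it holds no dip of level greater than $\ell$. Its main-track blocks have total surplus $\delta_\ell$. By (F1), (a) and (3), it must hold a level-$\ell$ dip. This dip belongs to $X$. Its interval avoids $J(Y_{i-1})$ and $J(Y_i)$, so it lies in $S_i$.

The copy $X$ has exactly $n$ dips, so each $S_i$ contains exactly one of their intervals. This defines a bijection from the letters of $x_1,\dots,x_K$ to the positions of $x$. By (F4), it preserves the order within each word.

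*The bijection preserves letters.* Suppose the dip $Q$ in $S_i$ stands for a $1$, while the $i$-th letter of $x$ is $0$. Consider the blocks held by $\tau(Q)\in S_i$.

* They include the bump following $Q$, of surplus $H_\ell$.
* By (F3), they include at most one valley. By (F4), this valley lies between $Y_{i-1}$ and $Y_i$ on the main track. So it is either the $i$-th valley of $X$, of surplus $0$, or it has level greater than $\ell$. In both cases its surplus is at least $-(H_\ell-H)$.
* The dips among them have total surplus at least $-(2M+1)2^{j-1}>-H$.

The total surplus is positive, contradicting (F1). So ones are mapped to ones. The numbers of ones agree, so zeros are mapped to zeros.

Thus $x$ is an interleaving of $x_1,\dots,x_K$, a contradiction. This proves the claim and Lemma 10. ∎

### 6.4 Consequences

An FPT approximation with $a(c)\le j-1$ decides the instances of Lemma 10: check whether it outputs a decomposition of load at most $c$ and width at most $(j-1)k$.

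For a constant ratio, choose a constant $j$ with $j-1$ at least that ratio. This gives an FPT algorithm for Binary Shuffle Product, and proves part 1 of Theorem 2.

For part 2, take $j=\lceil\sqrt K\rceil$. Then $2^j\le c=O(j^{10}2^j)$, so
$$\log_2c\le j+10\log_2\log_2c+O(1).$$
Hence $\log_2c-11\log_2\log_2c\le j-1$ for all large $K$. The assumed approximation then solves Binary Shuffle Product in time $g(K)n^{O(\sqrt K)}$. The finitely many small values of $K$ are handled in polynomial time by dynamic programming. This contradicts ETH. ∎

## 7. Proof of Theorem 3

We combine the clique replacement of [1] with the weighted-treewidth viewpoint of [12], choosing the clique size according to the domains.

Let $\Delta\le|\mathcal I|$ be the largest domain size. If $\Delta\le d$, use an optimal ordinary tree decomposition. Otherwise put
$$\lambda=\min\{k+1,\lceil\log_d\Delta\rceil\},$$
and replace every heavy vertex of the primal graph by a clique of $\lambda$ twins. The new graph has a decomposition with bags of size at most $k+1+(\lambda-1)c$. By [2], we can find one in time $(ck)^{O((ck)^3)}|\mathcal I|$. If $k$ is unknown, try $k=1,2,\dots$ until this succeeds.

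Keep a heavy vertex in a bag exactly when all its twins are there. By the Helly property, this gives a tree decomposition of the primal graph. A bag with $p$ light and $q$ heavy vertices satisfies
$$p+\lambda q\le k+1+(\lambda-1)c,$$
and its variables have at most $d^p\Delta^q$ assignments. There are two cases.

* If $\lambda=\lceil\log_d\Delta\rceil$, then $d^p\Delta^q\le d^{p+\lambda q}\le d^{k+1}(d^{\lambda-1})^c\le d^{k+1}\Delta^c$.
* Otherwise $\lambda=k+1$ and $d^\lambda<\Delta$. The inequality gives $q\le c$ and $p\le k+1+\lambda(c-q)$. Again $d^p\Delta^q\le d^{k+1}\Delta^c$.

The standard dynamic program, described in the proof of [1, Theorem 1], therefore runs in time $O(d^{k+1}|\mathcal I|^{c+2})$. ∎
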